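\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{Supersymmetric Unification and the One-Loop\\ Wave Function of the Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The anomalous scaling which decides the normalizability of the one-loop
wave function of the universe is obtained in closed form for every
renormalizable $N=1$ gauge theory, with arbitrary non-minimal couplings,
and for $N=1$ supergravity with constant gauge kinetic function.
Contrary to an earlier claim, normalizability does not select
non-supersymmetric unified models. The standard-model gauge group,
$SU(5)$, $SO(10)$ and $E_6$ all admit supersymmetric models with an
interacting Higgs inflaton, no tachyons and a normalizable distribution,
with or without supergravity. For a Higgs inflaton with a weak
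superpotential, one inequality between two Casimir invariants separates
the allowed models from the forbidden ones.
\end{abstract}

A quantum state of the universe, such as the no-boundary state [1] or the
tunnelling state [2], should assign probabilities to the initial values of
the inflaton. At tree level neither does so, because the distribution fails
to decay at large field. The one-loop correction can supply the decay, and
it depends on every particle to which the inflaton gives a mass.
Normalizability is therefore a test of unified models, and one may ask
whether their supersymmetric versions pass it.

The test is due to Barvinsky and Kamenshchik [3]. For the two states the
distribution of the inflaton $\varphi$ is
\begin{equation}
\rho(\varphi)\cong H^{-2}(\varphi)\,
e^{\mp I(\varphi)-\Gamma(\varphi)},\qquad
\Gamma\simeq Z\ln (H/\mu), \tag{1}
\end{equation}
where $I$ and $\Gamma$ are the classical and one-loop actions on the
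four-sphere of radius $1/H$, and $\mu$ is a fixed scale in the Jordan
frame. The anomalous scaling $Z$ is the total Schwinger--DeWitt
coefficient on that sphere. At large field $H\propto\varphi$ and $I$ tends
to a constant. Thus $\rho\propto\varphi^{-Z-2}$, which is integrable at
infinity if and only if
\begin{equation}
Z>-1. \tag{2}
\end{equation}

In Ref. [4] this criterion was found to favour supersymmetry when the
inflaton does not interact with matter. In Ref. [5] it was shown that, for
a strong non-minimal coupling, such interactions dominate $Z$. Esposito,
Kamenshchik and Miele [6] then argued that supersymmetry cancels the terms
of $Z$ quartic in the masses and leaves a large negative quadratic term.
They concluded that (2) selects non-supersymmetric unified models. Later
work treated the non-supersymmetric Higgs inflaton [7], and the review [8]
gives $Z$ for a generic model at leading order in the non-minimal
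coupling. Normalizability in other directions, such as large anisotropy,
is studied in Ref. [9]. To our knowledge, the supersymmetric case has not
been reconsidered.

Several results on supersymmetry bear on it. In flat space the quartic
mass supertrace is related to the renormalization constants [10]. The
one-loop divergences of supergravity were computed in Ref. [11], and its
quadratic supertrace in curved space in Ref. [12]. The energy which drives
inflation splits the supermultiplets [13], and the resulting logarithm is
governed by an anomalous dimension [14]. The supersymmetric form of the
non-minimal coupling was introduced for inflation in Ref. [15], stabilized
by a quartic term in Ref. [16], and applied to unified models in
Ref. [17]. We use these ideas below.

Here we derive a sum rule for $Z$ on the sphere which is exact, at one
loop, in all couplings and in the ratios $m/H$. It gives $Z$ for rigid
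supersymmetry coupled to gravity (SUSY), Eq. (16), and for supergravity
(SUGRA), Eq. (19). Both steps of the argument of Ref. [6] fail in general:
the quartic terms need not cancel, and when they do the quadratic terms
can be positive. We then obtain the explicit criterion (26), the
normalizable models of Table I, and an extension by two singlets which
works for any gauge group and any values of the original couplings.

Let $z$ be the column of the $n$ complex scalars, and $d$ the dimension of
the gauge group. The scalar Lagrangian is
$\frac12 f(z)R-|\nabla z|^2-V(z)$. At large field all dimensionful
parameters drop out, so that $f$ and $V$ are homogeneous of degrees two
and four. The instanton equations for constant $z$ are
\begin{equation}
V=3H^2f,\qquad \partial V=6H^2\,\partial f . \tag{3}
\end{equation}
Their solutions with $V>0$ come in rays. On a ray we put
$\varphi=\sqrt2\,|z|$ and define $\xi,\lambda>0$ by
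\begin{equation}
f=2\xi|z|^2,\qquad V=\lambda|z|^4,\qquad\text{so that}\qquad
H^2=\frac{\lambda|z|^2}{6\xi}. \tag{4}
\end{equation}
Our sign of $\xi$ is opposite to that of Ref. [6]. All ratios $x=m^2/H^2$
are constant along a ray, and hence so is $Z$. Scalar masses will always
include the curvature coupling. As in Ref. [6], zero modes are counted.

We first need the contribution of one real or Majorana field of spin
$s\le\frac32$. Its transverse ($\gamma$-traceless) modes have eigenvalues
$H^2(k^2+\nu^2)$, with $k=s+\frac32,s+\frac52,\dots$, and enter the zeta
function with weight $(-1)^{2s}\frac{2s+1}{3}k[k^2-(s+\frac12)^2]$. Here
$\nu^2$ equals $x-\frac94$ for scalars, $x-\frac14$ for vectors and $x$
for fermions. The other modes cancel against Goldstone and ghost modes,
except for the constant scalar ($s=1$) and the Killing spinors
($s=\frac32$). These give $-1$ and $+4$, and are included by starting the
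series at $k_0=\frac12$ for bosons and $k_0=1$ for fermions [18].
Expanding in $\nu^2$, the value of the zeta function at the origin is
\begin{equation}
Z_s=(-1)^{2s}\frac{2s+1}{3}\Big[\zeta_H(-3,k_0)+\frac{\nu^4}{4}
-\big(s+\tfrac12\big)^2\Big(\zeta_H(-1,k_0)-\frac{\nu^2}{2}\Big)\Big],
\tag{5}
\end{equation}
where $\zeta_H$ is the Hurwitz function. Explicitly,
\begin{equation}
\begin{aligned}
Z_0&=\frac{(x-2)^2}{12}-\frac1{90}, &\qquad
Z_{1/2}&=-\frac{11}{180}-\frac x3-\frac{x^2}{6},\\
Z_1&=-\frac{11}{30}+x+\frac{x^2}{4}, &
Z_{3/2}&=-\frac{41}{90}-\frac{8x}{3}-\frac{x^2}{3}.
\end{aligned} \tag{6}
\end{equation}
We count the eaten Goldstone bosons among the scalars, with $x=0$. Each
gauge boson, massive or not, then contributes
$Z_1(x)-Z_0(0)=-\frac{31}{45}+x+\frac14x^2$. (The mass terms used in
Ref. [6] correspond to four massive components and massless ghosts.) The
graviton contributes $-\frac{571}{45}$ [19]. Together with a massless
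inflaton this gives $-\frac{371}{30}$, which exceeds the value used in
Ref. [6] by $\frac{71}{15}$, the Euler-number term. No conclusion below
depends on a fixed shift of this kind.

Now consider the spectrum of $n$ chiral and $d$ vector multiplets. In both
SUSY and SUGRA it will be described by two symmetric matrices $M,B$, a
Hermitian matrix $Q$, and an $n\times d$ matrix $X$ with columns $X_A$.
The mass term of a canonically normalized scalar fluctuation $v$ is
\begin{equation}
\mathcal Q(v)=|Mv|^2+2\sum_A(\re X_A^\dagger v)^2
+v^\dagger(Q+2H^2)v+\re\,v^TBv , \tag{7}
\end{equation}
and it vanishes in the gauge directions $v=iX_A$. The fermion mass matrix
and the squared vector mass matrix are
\begin{equation}
\mathcal M=\begin{pmatrix}M&\sqrt2\,\bar X\\ \sqrt2\,X^\dagger&0\end{pmatrix},
\qquad m_V^2=2G,\qquad\text{where } X^\dagger X=G+i\Omega \tag{8}
\end{equation}
with $G$ and $\Omega$ real. The Hermitian and holomorphic blocks of (7)
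are $M^\dagger M+XX^\dagger+Q+2H^2$ and $B+\bar XX^\dagger$. Writing
$\|B\|^2=\Tr B^\dagger B$, one finds for spins $0$, $\frac12$ and $1$
\begin{equation}
\begin{aligned}
\sum\nolimits_0(m^2-2H^2)^2={}&2\|M^\dagger M\|^2+4\|MX\|^2+4\|G\|^2
+2\|Q\|^2+2\|B\|^2\\
&+4\Tr Q(M^\dagger M+XX^\dagger)+4\re\Tr X^TBX,\\
\sum\nolimits_{1/2}m^4={}&\|M^\dagger M\|^2+8\|MX\|^2+8\|G\|^2+8\|\Omega\|^2,\\
\sum\nolimits_{1/2}m^2={}&\|M\|^2+4\|X\|^2,\\
\sum\nolimits_1m^4={}&4\|G\|^2,\qquad \sum\nolimits_1m^2=2\|X\|^2 .
\end{aligned} \tag{9}
\end{equation}
Summing the conditions $\mathcal Q(iX_A)=0$ over $A$ gives
\begin{equation}
\re\Tr X^TBX=\|MX\|^2+2\|\Omega\|^2+\Tr X^\dagger(Q+2H^2)X . \tag{10}
\end{equation}
By (6), the five sums in (9) enter $12H^4Z$ with coefficients
$1,-2,-4H^2,3,12H^2$. The terms $\|M^\dagger M\|^2$ and $\|G\|^2$ cancel.
After using (10), the contribution of the spectrum (7), (8) is
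\begin{equation}
\begin{aligned}
Z_m=-\frac n{12}-\frac{3d}4+\frac1{6H^4}\Big[&\|B\|^2+\|Q\|^2
+2\Tr(Q-H^2)M^\dagger M\\
&+4\Tr X^\dagger(Q+2H^2)X-4\|MX\|^2-4\|\Omega\|^2\Big].
\end{aligned} \tag{11}
\end{equation}
This is the sum rule.

We apply it first to SUSY. At large field the superpotential is
$W=\frac16Y_{ijk}z^iz^jz^k$, and we write $(Y_v)_{ij}=Y_{ijk}v^k$. The
Hermitian generators $T_A$ include the gauge couplings, and
$[T_A,T_B]=ic_{ABC}T_C$. Put $u=\overline{\partial W}$,
$D_A=z^\dagger T_Az$ and $D=\sum D_AT_A$, so that
$V=|u|^2+\frac12\sum D_A^2$. The most general curvature coupling is
\begin{equation}
f=-\tfrac13|z|^2+z^\dagger hz+\re\,z^T\chi z , \tag{12}
\end{equation}
with gauge-invariant matrices $h=h^\dagger$ and $\chi=\chi^T$. The second
variation of $V-6H^2f$ has the form (7), and the other masses have the
form (8), with
\begin{equation}
M=Y_z,\quad X_A=T_Az,\quad Q=D-6H^2h,\quad B=Y_u-6H^2\chi . \tag{13}
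\end{equation}
Moreover $\mathcal Q(iX_A)=0$, because $V-6H^2f$ is gauge invariant and
stationary.

Define the Casimir invariants by $C=\sum T_A^2$ and
$\sum_{B,E} c_{ABE}c_{A'BE}=c_A\delta_{AA'}$. Let $\gamma$ be $16\pi^2$
times the one-loop anomalous dimension matrix, that is,
$v^\dagger\gamma v=\frac12\|Y_v\|^2-2v^\dagger Cv$. Differentiating the
invariance condition $\partial W\cdot T_Az=0$ once and twice gives
$MX_A=-\overline{T_Au}$ and $T_A^TM+MT_A=-Y_{T_Az}$. Hence
\[
\|MX\|^2=u^\dagger Cu,\qquad
2\Tr DM^\dagger M=-z^\dagger(2\gamma+4C)Dz .
\]
The commutation relations give
\[
\Tr X^\dagger DX=z^\dagger CDz-\tfrac12\sum c_AD_A^2,\qquad
4\|\Omega\|^2=\sum c_AD_A^2 .
\]
Equation (11) thus becomes
\begin{equation}
\begin{aligned}
Z_m=-\frac n{12}-\frac{3d}4+\frac1{6H^4}\Big[&\|Y_u-6H^2\chi\|^2
-4u^\dagger Cu+\|D-6H^2h\|^2\\
&-3\sum c_AD_A^2-2z^\dagger\gamma(D+2H^2)z\\
&-12H^2\big(\Tr hM^\dagger M+2z^\dagger hCz\big)\Big].
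\end{aligned} \tag{14}
\end{equation}

It remains to include the mixing of the scalars with the metric. On shell
this can be done in the Einstein frame, with the Weyl factor equal to one
on the instanton. There the graviton decouples at quadratic order, and the
fermion and vector masses are unchanged. Let primes denote derivatives
with respect to the canonical real fields. By (3), the scalar kinetic
matrix and the Hessian of the potential are
\[
\mathcal G=1+\frac{3f'f'^T}{2f},\qquad
U''=V''-6H^2f''-6H^2\frac{f'f'^T}{f}.
\]
Therefore $U''+4H^2\mathcal G=J$, where $J=V''-6H^2f''+4H^2$. Also
$\mathcal G^{-1}=1-pp^T$, with $p=f'/(|f'|^2+\frac23f)^{1/2}$. The true
values of $m^2-2H^2$ are then the eigenvalues of $J-6H^2-pp^TJ$, whereas
(14) used those of $J-6H^2$. Taking the trace of the square, we find the
correction
\begin{equation}
\Delta=\frac{(p^TJp)^2-2p^TJ^2p+12H^2p^TJp}{12H^4}. \tag{15}
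\end{equation}
For every renormalizable $N=1$ theory, and on every ray,
\begin{equation}
Z_{\rm SUSY}=Z_m+\Delta-\frac{571}{45}. \tag{16}
\end{equation}
If $f'$ is parallel to the ray, homogeneity shows that the ray is an
eigenvector of $V''-6H^2f''$ with eigenvalue $24\xi H^2$. The mixing
replaces this one eigenvalue by zero, and $\Delta=-48\xi^2+8\xi$.

The Wess--Zumino multiplet, on which the argument of Ref. [6] rests, shows
what is missing there. Take
$W=\frac13\sqrt\lambda\,\Phi^3+\frac12\beta\Phi\psi^2$ and
$f=2\xi|\Phi|^2+2\xi_\psi|\psi|^2$, with inflaton $\Phi$. The fermion of
$\psi$ has $x=6\xi\beta^2/\lambda$, while $|B|^2=6\xi xH^4$ and
$Q=-(2+12\xi_\psi)H^2$. By (11), this multiplet contributes
\begin{equation}
(\xi-1-4\xi_\psi)\,x+\tfrac23(1+6\xi_\psi)^2-\tfrac1{12}. \tag{17}
\end{equation}
The term $-x$ is the one found in Ref. [6]. But the auxiliary field which
produces the inflaton potential also splits the two scalar masses, and
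this adds a positive term $\xi$ times larger.

We turn to SUGRA, with any K\"ahler potential $K$ and superpotential $W$,
and constant gauge kinetic function. We use Planck units and an
orthonormal frame of the K\"ahler metric. Let $\mathcal D_i$ be the
K\"ahler covariant derivative, $D_A$ the moment maps, and
\[
L=e^{K/2}W,\quad \bar u_i=e^{K/2}\mathcal D_iW,\quad
M_{ij}=e^{K/2}\mathcal D_i\mathcal D_jW,\quad \bar X_{Ai}=\partial_iD_A .
\]
The potential is $|u|^2-3|L|^2+\frac12\sum D_A^2$, and it equals $3H^2$ at
a de Sitter stationary point. The standard mass matrices [20] then have
the form (7), (8), with
\begin{equation}
\begin{aligned}
v^\dagger Qv={}&-R_{i\bar jk\bar l}\,v^i\bar v^ju^k\bar u^l
+(|u|^2-2|L|^2-2H^2)|v|^2\\
&-|u^\dagger v|^2+\sum D_A\,v^i\bar v^j\partial_i\partial_{\bar j}D_A,\\
B_{ij}={}&e^{K/2}u^k\mathcal D_k\mathcal D_i\mathcal D_jW-\bar LM_{ij},
\end{aligned} \tag{18}
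\end{equation}
where $R_{i\bar jk\bar l}=K_{m\bar j}\partial_{\bar l}\Gamma^m_{ik}$.
Stationarity reads $Mu+\sum D_A\bar X_A=2\bar L\bar u$, and gauge
invariance gives $X_A^\dagger u=D_A\bar L$. Together they say that the
goldstino direction $w=(u,D_A/\sqrt2)$, which is nonzero since $H>0$,
obeys $\mathcal Mw=2\bar L\bar w$. Thus $\mathcal M$ is block diagonal
with respect to $w$ and its orthogonal complement. The unitary gauge
removes one fermion of mass $2|L|$ and leaves a massive spin-$\frac32$
field with $x=|L|^2/H^2$. By (6),
\[
Z_{3/2}(x)-Z_{1/2}(4x)=-\tfrac{71}{180}-\tfrac43x+\tfrac73x^2 .
\]
At $x=-1$ this equals $\frac{589}{180}$, the known value for unbroken
supersymmetry [21], which checks (6). That is the value used in Ref. [6],
but a real de Sitter solution has $x\ge0$. Adding the graviton,
\begin{equation}
Z_{\rm SUGRA}=Z_m-\frac{157}{12}-\frac{4|L|^2}{3H^2}+\frac{7|L|^4}{3H^4},
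\tag{19}
\end{equation}
with $Z_m$ given by (11) and (18).

To compare the two versions of a unified model, we take $h=0$ in (12).
This is the curvature coupling which arises in supergravity from
$K=-3\ln f$ [15]. With $u=\overline{\partial W}\ne0$, we say that $z$ lies
on a \emph{Higgs ray} if
\begin{equation}
W(z)=0,\qquad \chi z=(2\xi+\tfrac13)\bar z,\qquad \chi u=0,\qquad
Y_zu\propto\bar z . \tag{20}
\end{equation}
The inflationary direction $H_u^0=H_d^0$ of Ref. [15] is the basic
example. Invariance of $\chi$ gives $z^T\chi T_Az=0$, hence $D_A=0$ and
$|u|^2=\lambda|z|^4$. Since $Y_zz=2\bar u$, the last condition in (20)
reads $Y_zu=2\lambda|z|^2\bar z$, and (3) is satisfied. The vectors $z$
and $u$ are orthogonal to each other, because $W=0$, and both are
orthogonal to the $X_A$.

Let hats denote unit vectors, and put $C_z=\hat z^\dagger C\hat z$,
$C_u=\hat u^\dagger C\hat u$, and likewise for $\gamma$. The subscript $z$
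refers to the inflaton and $u$ to the goldstino. By (4), the value of (14)
on a Higgs ray is
\begin{equation}
Z_*=6\Big\|\frac{\xi}{\sqrt\lambda}Y_{\hat u}-\chi\Big\|^2
-\frac{24\xi^2C_u+4\xi\gamma_z}{\lambda}-\frac n{12}-\frac{3d}4 . \tag{21}
\end{equation}
Since $f'$ is parallel to the ray,
\begin{equation}
Z_{\rm SUSY}=Z_*-48\xi^2+8\xi-\frac{571}{45}. \tag{22}
\end{equation}
We also note that (13) gives $B\hat z=-2H^2\bar{\hat z}$.

For the SUGRA version put $a_i=f_i/f$ and
$N^l=3\bar f_l/(f+3\sum|f_i|^2)$, where $f_i=\partial_if$.
Differentiation of $K=-3\ln f$ gives, in the coordinates $z$,
\begin{gather}
K_{i\bar j}=\frac{\delta_{ij}}f+3a_i\bar a_j,\qquad
\Gamma^l_{ij}=-a_i\delta^l_j-a_j\delta^l_i+\chi_{ij}N^l, \tag{23}\\
\mathcal D_i\mathcal D_jW=W_{ij}-2(a_iW_j+a_jW_i)+6a_ia_jW-\sigma\chi_{ij},
\tag{24}
\end{gather}
where $\sigma=3W/f+N^l(W_l-3a_lW)$. A rescaling of $z$ is a K\"ahler
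transformation, so we may work at the point of the ray where $f=1$. There
$a=\bar z/|z|^2$, $L=\sigma=0$ and $|u|^2=3H^2$. The metric equals
$1+6\xi$ along $z$ and $1$ on the orthogonal complement. We now evaluate
$M$, $B$ and $Q$ in turn.

By (24), $M=Y_z-2(a\bar u^T+\bar ua^T)$. This matrix annihilates $u$, so
the point is stationary, and it annihilates $z$. On the complement of
these two vectors it agrees with $Y_z$. Thus $MX$ is unchanged, while
$\|M\|^2$ decreases by $8|u|^2/|z|^2=48\xi H^2$. This adds $16\xi$ to
(11).

To find $B$, apply $\partial_u=u^k\partial_k$ to (24). At our point
\[
\partial_uf=0,\quad \partial_ua_i=0,\quad \partial_uW=|u|^2,\quad
\partial_uW_i=2|u|^2a_i,\quad \partial_u\bar f_l=-\tfrac13u^l,
\]
and therefore
\[
\partial_u\sigma=3|u|^2-\frac{|u|^2}{1+3\sum|f_i|^2}-|u|^2N^la_l
=2|u|^2=6H^2 .
\]
The connection terms vanish, because $\partial_uK=0$,
$\Gamma^l_{ik}u^k=-a_iu^l$ and $Mu=0$. Hence
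$B=Y_u-2|u|^2aa^T-6H^2\chi$. On the complement of $z$ this agrees with
(13), while $Bz=-2H^2(1+6\xi)\bar z$. After division by the metric the
radial entry is again $-2H^2$. In an orthonormal frame, $B$ is therefore
the same matrix as in the SUSY version.

Finally, (23) and $\chi u=0$ give
$R_{i\bar jk\bar l}v^i\bar v^ju^k\bar u^l
=\frac13(|u|^2|v|^2+|u^\dagger v|^2)$, so that
$Q=-4H^2\hat u\hat u^\dagger$. This is the source of the familiar tachyon
in the goldstino multiplet. When $u$ points along a gauge singlet $S$, we
cure it as in Ref. [16], but with a homogeneous term:
$f\to f+\eta|S|^4/(3f)$. Then $K$ changes by $-\eta|S|^4/f^2+O(|S|^8)$.
The only effect in (18) is to lower $R_{S\bar SS\bar S}$ by $4\eta$, which
gives $Q=(12\eta-4)H^2\hat u\hat u^\dagger$. Since $Mu=0$ and
$X_A^\dagger u=0$, this matrix enters (11) only through $\|Q\|^2$. We
obtain
\begin{equation}
Z_{\rm SUGRA}=Z_*+16\xi+\frac83(1-3\eta)^2-\frac{157}{12}, \tag{25}
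\end{equation}
where $\eta=0$ if no such term is added.

The large terms can be checked independently. On expanding the square,
(21) contains $(12\xi^2\gamma_u-4\xi\gamma_z)/\lambda$. Following
Ref. [14], insert wave-function factors $\mathcal Z$, with
$d\ln\mathcal Z/d\ln\varphi=-\gamma/8\pi^2$, into the classical action
$-24\pi^2f^2/V$. It becomes
$-24\pi^2\lambda^{-1}(2\xi+\frac13-\frac13\mathcal Z_z)^2\mathcal Z_u$,
and its derivative with respect to $\ln\varphi$ at $\mathcal Z=1$ is the
same expression.

Equations (22) and (25) make (2) an explicit necessary and sufficient
condition on the couplings. In both versions they have the form
\begin{equation}
Z=\frac{8\xi}{\lambda}\,(C_z-3\xi C_u)+Z', \tag{26}
\end{equation}
where $Z'$ depends neither on the gauge couplings nor on the overall scale
of $W$. The rescaling $W\to\epsilon W$ preserves (20) and multiplies
$\lambda$ by $\epsilon^2$. Hence \emph{for a sufficiently weak
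superpotential the distribution on a Higgs ray is normalizable if
$C_z>3\xi C_u$, and is not normalizable if $C_z<3\xi C_u$.}

The conclusion of Ref. [6] survives in the second case. An example is
$SU(5)$ with $W=\epsilon\,\bar H_5\Sigma H_5$, where $\Sigma$ is the
$\underline{24}$ and the inflaton lies in
$\underline5\oplus\underline{\bar5}$ (cf. Ref. [17]). Here
$C_z=\frac{12}5g^2$ and $C_u=5g^2$, so (2) fails at small $\epsilon$
whenever $\xi>\frac4{25}$. By contrast, a charged inflaton with a singlet
goldstino always belongs to the first case.

The models of Table I are of the latter kind. Choose a Higgs
representation of dimension $r$ which is real, or is the sum of a
representation and its conjugate. Let $q$ be its invariant symmetric form,
normalized so that $q^\dagger q$ is the projector on it. We take the cubic
part of the hybrid superpotential [13],
\begin{equation}
W=\tfrac12\kappa S\,z^Tqz+W_1,\qquad \chi=(2\xi+\tfrac13)\,q . \tag{27}
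\end{equation}
Here $W_1$ is any cubic invariant which does not involve $S$ and is at
most linear in the chosen Higgs fields. It can contain all quark and
lepton Yukawa couplings. In the SUGRA version we set $\eta=\frac13$.

Every $z\neq0$ with $qz=\bar z$ satisfies (20). Indeed, the gradient of
$W_1$ vanishes there, $u$ points along $S$, and $\lambda=\kappa^2/4$. One
has $Y_{\hat u}=\kappa q$, and hence $B=-2H^2q$. In both versions $Q=0$,
so the form (7) is non-negative and there are no tachyons. Furthermore
$C_u=0$ and $\gamma_z=\kappa^2+y^2-2C_z$, where
$y^2=\frac12\|\partial^2W_1(\hat z)\|^2$ measures the Yukawa couplings of
the inflaton. Equations (22) and (25) give
\begin{equation}
\begin{gathered}
Z_{\rm SUSY}=\Lambda+Z_c-48\xi^2-8\xi-\frac{571}{45},\qquad
Z_{\rm SUGRA}=\Lambda+Z_c-\frac{157}{12},\\
\Lambda=\frac{16\xi}{\kappa^2}\,(2C_z-y^2),\qquad
Z_c=\frac{2r}3-\frac n{12}-\frac{3d}4 .
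\end{gathered} \tag{28}
\end{equation}
Whenever $y^2<2C_z$, all eight models satisfy (2) for every $\xi>0$ and
all sufficiently small $\kappa$. For instance, $SU(5)$ with $g^2=\frac12$,
$y=1$, $\xi=100$ and $\kappa=4\times10^{-3}$ has $Z\simeq4\times10^8$ in
both versions. The quartic terms of the heavy multiplets do cancel here.
What remains is positive because each massive vector multiplet contributes
$+\frac23x$.

As a check of (28), take the SUGRA version with gauge group $U(1)$, $r=2$
and $n=3$. The vector has $x=48\xi g^2/\kappa^2$. The physical scalars
have $m^2/H^2=0,4,2,2,x+4$, the spin-$\frac12$ fields have $0,x,x$, and
the gravitino has $0$. Adding the entries of (6) and the graviton gives
$\frac23x-\frac{51}4$, in agreement with (28).

Last, no restriction on the unified model is needed if the inflaton may be
a singlet. Take any renormalizable $N=1$ theory with fields $\psi$ and
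superpotential $W_0(\psi)$, and any form $q$ of rank $r$ as above, such as
that of a Higgs mass term. Add two singlets $S$ and $\Phi$, with
\begin{equation}
W=W_0+\tfrac12\kappa S\Phi^2+\tfrac12(\alpha S+\beta\Phi)\,\psi^Tq\psi,
\qquad z^T\chi z=(2\xi+\tfrac13)\Phi^2 , \tag{29}
\end{equation}
where $\kappa,\alpha,\beta>0$, and again $\eta=\frac13$. The positive
$\Phi$ axis is a Higgs ray with $\lambda=\kappa^2/4$. On it
$C_z=C_u=0$ and $\gamma_z=\kappa^2+\frac12r\beta^2$, and the first term of
(21) is $\frac23+24r\xi^2\alpha^2/\kappa^2$. The first line of (28)
therefore holds with
\begin{equation}
\Lambda=\frac{8r\xi}{\kappa^2}\,(3\xi\alpha^2-\beta^2),\qquad
Z_c=\frac23-\frac n{12}-\frac{3d}4 . \tag{30}
\end{equation}
The scalars on which $q$ acts have
$m^2=(\beta^2\pm\frac12\alpha\kappa)\Phi^2+2H^2$. On the remaining scalars
$B$ has the single entry $-2H^2$, so (7) is non-negative there. Choose
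$\alpha=\beta$ and $\xi>\frac13$. For all sufficiently small $\kappa$ there
is then no tachyon and (2) holds, in both versions, whatever the gauge
group, the gauge couplings and $W_0$.

In conclusion, one-loop normalizability does not exclude supersymmetric
unification. It constrains the way in which the inflaton breaks
supersymmetry, through the gauge charges and Yukawa couplings of the
goldstino and of the inflaton. These results have the same scope as the
criterion (2): they concern the large-field tail of (1) along an
inflationary direction, with the subtraction scale fixed in the Jordan
frame. We have not studied the low-energy phenomenology of the models. The
effect of higher loops, raised in Ref. [6], remains open. The agreement of
the leading terms with wave-function renormalization suggests that the
supersymmetric renormalization group is the right tool for it.

\bigskip
\noindent{\bf Table I.} Data entering Eq. (28). The chiral fields are the
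inflaton representation, three families, the singlet $S$ and the further
Higgs fields listed. The $SO(10)$ content is that of Ref. [22]. The adjoint
Casimir invariants of the three simple groups are $5g^2$, $8g^2$ and
$12g^2$.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Gauge group & inflaton & further Higgs & $r$ & $n$ & $d$ & $2C_z$ & $Z_c$\\
\hline
standard model & $H_u\oplus H_d$ & none & 4 & 50 & 12 &
$\frac12(3g_2^2+g_Y^2)$ & $-\frac{21}2$\\
\hline
$SU(5)$ & $24$ & $5\oplus\bar5$ & 24 & 80 & 24 & $10g^2$ & $-\frac{26}3$\\
\hline
$SO(10)$ & $126\oplus\overline{126}$ & $2(10\oplus45\oplus54)$ & 252 & 519
& 45 & $25g^2$ & $91$\\
\hline
$E_6$ & $27\oplus\overline{27}$ & $78$ & 54 & 214 & 78 & $\frac{52}3g^2$ &
$-\frac{121}3$\\
\hline
\end{tabular}
\end{center}

\end{document}
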